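\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\LG}{\mathcal{LG}}
\newcommand{\cut}{\,|\,}
\newcommand{\lto}{\longrightarrow}
\newcommand{\nZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tot}{Tot}
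\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Finite models for the composition of matrix factorisations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a $\mathbb{Q}$-algebra, Murfet's cut operation models the composite of two matrix factorisations by a finite rank matrix factorisation with an action of a Clifford algebra. We construct the cut over every commutative ring, and then ask whether the Clifford algebra can be removed. It can if the base is regular and the middle potential is smooth at infinity, for instance quasi-homogeneous. In general it cannot: every direct summand of a finite rank matrix factorisation is a composite of two finite rank ones, and over a singular base finiteness already fails for the potential $y_1y_2$.
\end{abstract}

\tableofcontents

\section{Introduction}

The $1$-morphisms in the bicategory $\LG_k$ of Landau-Ginzburg models \cite{CM} are matrix factorisations, and they are composed by a tensor product which does not preserve finite rank. This paper is about how much of that finiteness can be recovered up to homotopy.

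Let $W(x)$, $V(y)$, $U(z)$ be potentials over a commutative ring $k$, with $y=(y_1,\ldots,y_m)$. Let $X$ and $Y$ be finite rank matrix factorisations of $V-W$ and $U-V$. Their composite
\[
Y\otimes X=\big(Y\otimes_{k[y]}X,\ d_Y\otimes 1+1\otimes d_X\big)
\]
is a matrix factorisation of $U-W$ of infinite rank over $k[x,z]$. For graded factorisations over a field, and over power series rings, it is known to be homotopy equivalent to one of finite rank \cite{KR,BR}. For ungraded factorisations over polynomial rings, Dyckerhoff and Murfet \cite{DM} exhibited it as a direct summand of the finite rank factorisation
\[
Y\cut X=Y\otimes_{k[y]}J_V\otimes_{k[y]}X\,,\qquad J_V=k[y]/(\partial_{y_1}V,\ldots,\partial_{y_m}V)\,.
\]
The main theorem of Murfet's paper \cite{cut} is that, for $k$ a noetherian $\mathbb{Q}$-algebra, an explicit action of a Clifford algebra $C_m$ on this \emph{cut} makes it isomorphic, in the homotopy category, to
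\begin{equation}\label{eq:intro}
S_m\otimes_k(Y\otimes X)\,,
\end{equation}
where $S_m$ is the spinor representation, of rank $2^m$. It follows that $\LG_k$ is equivalent to a bicategory in which composition is the cut. The noetherian hypothesis was later removed in \cite{ainf}. Both papers divide by all positive integers, in an exponential and in the homotopy attached to a connection.

Our first result (Theorems \ref{thm:cut} and \ref{thm:bicat}) is that this theorem and the equivalence of bicategories hold over \emph{every} commutative ring. The Clifford generators are
\[
\gamma_i=-D_i\, d_{Y\otimes X}\,\sigma\,,\qquad \gamma_i^\dagger=-\partial_{y_i}(d_X)-\sum_{j\le i}V_{ij}\gamma_j\,,
\]
where $\sigma$ and $D_i$ are the remainder and quotients for division by the $\partial_{y_i}V$, and the $V_{ij}$ are the second Taylor coefficients of $V$. No completion or connection is needed.

One would prefer to have no factor $S_m$ at all, that is, a finite model of $Y\otimes X$ itself. The question of when pushforwards have such models is raised in the introduction to \cite{DM}. In \cite{cut} a general construction is described as seemingly impossible, and in \cite{ainf} its existence is called unclear. We prove the following.
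\begin{itemize}
\item If $k$ is regular and $V$ is \emph{smooth at infinity}, then $Y\otimes X$ has a finite model, for all $W,U,X,Y$ (Theorem \ref{thm:tame}). This covers quasi-homogeneous $V$, their perturbations by terms of lower weight, and convenient Newton nondegenerate $V$ over a field. Nothing is assumed about gradings on $X$ and $Y$. In the first two cases, over a field, the model can be obtained by truncation (Section \ref{section:explicit}).
\item Neither hypothesis can be dropped. There is a composite with no finite model over any field of characteristic not $2$, with $m=2$ (Proposition \ref{prop:node}). There is another with $V=y_1y_2$ over the coordinate ring of a triangle (Proposition \ref{prop:triangle}).
\item The failure is as large as it could be. Over any commutative ring, every $1$-morphism of $\LG_k$ is a composite of two finite rank matrix factorisations (Theorem \ref{thm:universal}).
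\end{itemize}
We do not determine the exact class of potentials $V$ through which all composites are finite; smoothness at infinity is only shown to be sufficient.

Several ingredients come from earlier work. The Koszul model in Section \ref{section:cut} is that of \cite{DM,cut}, and the $\gamma_i$ are Eisenbud's cohomology operators \cite{Eis}. Efimov and Positselski \cite{EP} show that pushforward preserves finite rank when the map of zero loci is proper, and preserves it up to summands when only the support is proper. The second statement is the one that applies to $Y\otimes X$, and the point of Section \ref{section:tame} is to reach the situation of the first. For $V=y_1y_2$ Theorem \ref{thm:tame} is closely related to Orlov's global form of Kn\"orrer periodicity \cite{Or1}. That idempotents need not split among finite rank factorisations is known \cite[Example A.5]{KMV}, but we know of no earlier example in which this happens for a composite. Theorem \ref{thm:universal} is guided by the principle that classes in $K_{-1}$ vanish Nisnevich locally \cite{Dr}, by the Henselisations in the appendix of \cite{KMV}, and by Orlov's replacement of a complete intersection by a potential \cite{Or2}.

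Section \ref{section:background} fixes notation and proves three lemmas on resolutions. Section \ref{section:cut} constructs the cut, Section \ref{section:tame} contains the finiteness theorem, and Section \ref{section:sharp} shows that it is sharp.

\subsection{Applications}

\subsubsection{The idempotent completion}

Over a field, Theorem \ref{thm:tame} shows that potentials smooth at infinity and finite rank matrix factorisations form a bicategory with no need to split idempotents. For arbitrary potentials, Theorem \ref{thm:universal} shows that closing the finite rank factorisations under composition produces all of $\LG_k$. Equivalently, all composites $W\to V\to U$ of finite rank factorisations are homotopy equivalent to finite rank ones if and only if the homotopy category of finite rank factorisations of $U-W$ is idempotent complete.

\subsubsection{The size and strictness of the cut}

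The $2^m$ copies of $Y\otimes X$ in \eqref{eq:intro} can always be reduced to two, and in general not to one. In general the Clifford relations cannot be made to hold strictly on a finite model, and for $V=y_1y_2$ no finite model of $Y\otimes X$ exists over the scheme parametrising the inputs. These statements are Corollaries \ref{cor:two} and \ref{cor:sharp}.

\section{Background}\label{section:background}

Rings are commutative, apart from Clifford algebras and endomorphism rings. Commutators are graded, and the Koszul sign rule is in force.

\subsection{Potentials and factorisations}

A \emph{linear factorisation} of $w\in R$ is a $\nZ_2$-graded $R$-module $E$ with an odd operator $d$ such that $d^2=w$. We write $d^0:E^0\to E^1$ and $d^1:E^1\to E^0$ for its components. It is \emph{projective} if the underlying module is projective, and a \emph{matrix factorisation} if that module is free. The symbol $\simeq$ denotes homotopy or homotopy equivalence. Idempotents split in the homotopy category of all matrix factorisations, since it is triangulated and has coproducts.

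A polynomial $V\in k[y]$ is a \emph{potential} if $J_V$ is a finite free $k$-module. We use the following fact \cite[Tag 00SW]{Stacks}.
\begin{equation}\label{eq:lci}
\parbox{0.85\textwidth}{If the nonempty fibres of $A\to A[s_1,\ldots,s_n]/(p_1,\ldots,p_n)$ have dimension zero, then $p_1,\ldots,p_n$ is a regular sequence at each prime containing it. In particular its Koszul complex is a resolution.}
\end{equation}
Hence the other conditions imposed on potentials in \cite{CM} are automatic. The category $\LG_k(W,V)$ consists of the summands, in the homotopy category, of finite rank matrix factorisations of $V-W$ over $k[x,y]$.

\subsection{Clifford algebras}

Let $S_m$ be the exterior algebra over $k$ on odd generators $\theta_1,\ldots,\theta_m$. We also write $\theta_i$ for left multiplication, and $\theta_i^*$ for contraction. The algebra $C_m=\End_k(S_m)$ is generated by $\gamma_i=\theta_i^*$ and $\gamma_i^\dagger=\theta_i$, with defining relations
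\begin{equation}\label{eq:clifford}
\gamma_i^2=(\gamma_i^\dagger)^2=0\,,\qquad[\gamma_i,\gamma_j]=[\gamma_i^\dagger,\gamma_j^\dagger]=0\,,\qquad[\gamma_i,\gamma_j^\dagger]=\delta_{ij}\,.
\end{equation}
The first relations are needed because $2$ may not be invertible. The element $e_m=\gamma_1\cdots\gamma_m\gamma_m^\dagger\cdots\gamma_1^\dagger$ is the projector onto $k\cdot1$.

For sequences $a,b$ of length $n$ in a $k$-algebra $R$, the \emph{Koszul factorisation} $K(a;b)$ of $\sum a_ib_i$ is $S_n\otimes_kR$ with differential $\sum(a_i\theta_i^*+b_i\theta_i)$.

\subsection{Resolutions and finite models}

The lemmas in this subsection are elementary forms of standard facts on derived categories of the second kind \cite{EP}.

\begin{definition}
A morphism $E\to E'$ of linear factorisations of $w\in R$ is a \emph{weak equivalence} if $\Hom_R(P,E)\to\Hom_R(P,E')$ is a quasi-isomorphism for every projective factorisation $P$ of $w$. A \emph{finite model} of $E$ is a weak equivalence $P\to E$ with $P$ finitely generated and projective.
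\end{definition}

By Yoneda's lemma, projective factorisations joined by a zigzag of weak equivalences are homotopy equivalent. In particular a finite model of a projective factorisation is a homotopy equivalence. Having a finite model is invariant under weak equivalence. A surjection whose kernel is a finite iterated extension of contractible factorisations is a weak equivalence, because $\Hom_R(P,-)$ is exact.

\begin{definition}
A morphism $\epsilon:L\to E$ of linear factorisations is a \emph{twisted resolution} if $L=L_0\oplus\cdots\oplus L_n$ as a $\nZ_2$-graded module, its differential is $\sum_{j\ge-1}d_j$ with $d_jL_i\subseteq L_{i+j}$, the map $\epsilon$ vanishes on $L_i$ for $i>0$, and $d_{-1}$ and $\epsilon$ form an exact sequence
\[
0\lto L_n\lto\cdots\lto L_0\lto E\lto0\,.
\]
\end{definition}

The main example is the projection $K(a;b)\otimes E\to E/aE$, when the Koszul complex of $a$ on $E$ is a resolution. Twisted resolutions are preserved by restriction of scalars and by tensoring with a matrix factorisation.

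\begin{lemma}\label{lemma:twisted}
A twisted resolution is a weak equivalence.
\end{lemma}
\begin{proof}
For $P$ projective, the complex $\Hom_R(P,\cone\epsilon)$ has a finite decomposition of the same shape, and it is exact for $d_{-1}$. If a cycle $u$ has lowest component $u_i$, then $d_{-1}u_i=0$, so $u_i=d_{-1}v$ with $v$ in degree $i+1$. The cycle $u-dv$ has components only in degrees greater than $i$. After finitely many steps we find that $u$ is a boundary.
\end{proof}

\begin{lemma}\label{lemma:extension}
If $0\to E'\to E\to E''\to0$ is exact and $E',E''$ have finite models, then so does $E$.
\end{lemma}
\begin{proof}
Let $p':P'\to E'$ and $p'':P''\to E''$ be finite models. Lift $p''$ to an even linear map $\ell:P''\to E$. Then $[d,\ell]$ is a closed odd map into $E'$, so it equals $p'c+[d,h]$ for some closed odd $c:P''\to P'$ and some $h:P''\to E'$. Give $P'\oplus P''$ the differential $d+c$. The map $(p',\ell-h)$ to $E$ is a morphism, and it is a weak equivalence by the five lemma.
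\end{proof}

For a $\nZ_2$-graded module $G$, let $G^+=G\oplus dG$ be the factorisation of $w$ freely generated by $G$. It is contractible, and an even linear map from $G$ to a factorisation $E$ extends uniquely to a morphism $G^+\to E$.

\begin{lemma}\label{lemma:syzygy}
Let $A$ be noetherian, $\Omega\subseteq\Spec A$ a regular open subscheme, and $E$ a finitely generated linear factorisation. There is a twisted resolution $L\to E$ with $L$ finitely generated and locally free on $\Omega$. If $A$ and $E$ are graded, with $d_E$ homogeneous of degree $c$ and $w$ of degree $2c$, then $L$ may be chosen graded in the same way. In particular, over a regular ring $E$ has a finite model.
\end{lemma}
\begin{proof}
Choose a surjection $G^+\to E$ with $G$ finite free, and repeat with its kernel. The loci in $\Omega$ where the successive kernels are locally free form an increasing open cover of $\Omega$, so some kernel is locally free on all of $\Omega$. Stop there, and let $L$ be the totalisation of the resulting finite complex.
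\end{proof}

\section{The cut over a commutative ring}\label{section:cut}

\begin{setup}\label{setup}
We fix the following data.
\begin{itemize}
\item Potentials $W(x),V(y),U(z)$ over a ring $k$, with $y=(y_1,\ldots,y_m)$. We put $R=k[x,z]$ and $t_i=\partial_{y_i}V$.
\item Finite rank matrix factorisations $X$ of $V-W$ over $k[x,y]$ and $Y$ of $U-V$ over $k[y,z]$, with chosen homogeneous bases.
\item The composite $T=Y\otimes X$ with differential $d$, and the quotient map $q:T\to Y\cut X=T/(t)T$, which we also write as $\nu\mapsto\bar\nu$.
\end{itemize}
\end{setup}

\subsection{The Clifford action}

Choose a $k$-linear section $\sigma:J_V\to k[y]$. By \eqref{eq:lci} the module $(t)/(t)^2$ is free over $J_V$ on the $t_i$. So there are unique $k$-linear maps $D_i:k[y]\to J_V$ with
\[
h-\sigma(\bar h)\equiv\sum_it_iD_i(h)\pmod{(t)^2}\,.
\]
They satisfy $D_i\sigma=0$ and $D_i(t_jh)=\delta_{ij}\bar h$. Using the bases, we extend them to even $R$-linear maps $\sigma:Y\cut X\to T$ and $D_i:T\to Y\cut X$.

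Let $\lambda_i=1\otimes\partial_{y_i}(d_X)$, acting on $T$ and on $Y\cut X$. For $j\le i$, let $V_{ij}\in k[y]$ be the coefficient of $u_iu_j$ in $V(y+u)$. Comparing the coefficients of $u_i$, $u_i^2$ and $u_iu_j$ in the identity $d_X(y+u)^2=V(y+u)-W$ gives
\begin{equation}\label{eq:lambda}
[d,\lambda_i]=t_i\,,\qquad\lambda_i^2\simeq V_{ii}\,,\qquad[\lambda_i,\lambda_j]\simeq V_{ij}\quad(j<i)\,,
\end{equation}
with $R[y]$-linear homotopies. In particular $\lambda_i$ is closed on $Y\cut X$.

\begin{definition}\label{defn:action}
On $Y\cut X$ we define odd $R$-linear operators
\[
\gamma_i=-D_i\,d\,\sigma\,,\qquad\gamma_i^\dagger=-\lambda_i-\sum_{j\le i}V_{ij}\gamma_j\,.
\]
We define $\Phi:S_m\otimes_kT\to Y\cut X$ by
\[
\Phi(\theta_{i_1}\cdots\theta_{i_r}\otimes\nu)=(-1)^r\lambda_{i_1}\cdots\lambda_{i_r}\bar\nu\qquad(i_1<\cdots<i_r)\,.
\]
\end{definition}

For fixed $V$ and $\sigma$, the matrix entries of $\gamma_i$ and $\gamma_i^\dagger$ are linear in the coefficients of $d_X$ and $d_Y$. The construction commutes with base change in $k$.

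\begin{theorem}\label{thm:cut}
Let $k$ be any commutative ring. The operators $\gamma_i,\gamma_i^\dagger$ are closed and satisfy \eqref{eq:clifford} up to homotopy. The map $\Phi$ is a homotopy equivalence over $R$, and it is $C_m$-linear up to homotopy. In particular $q$ identifies $Y\otimes X$ with the image of the idempotent $e_m$ on $Y\cut X$.
\end{theorem}

\begin{remark}
Over a $\mathbb{Q}$-algebra, and for the section determined by the connection in \cite{cut}, our $\gamma_i$ is the Atiyah class used there. In $\gamma_i^\dagger$ we have replaced half of the Hessian by the triangular matrix with the same quadratic form.
\end{remark}

\subsection{The finite model}

Let $d_K=\sum t_i\theta_i^*$, let $\mathcal K=(S_m\otimes_kT,d+d_K)$, and let $\pi:\mathcal K\to Y\cut X$ be the projection onto $\theta$-degree zero followed by $q$. By \eqref{eq:lci} this is a twisted resolution. Both sides are free over $R$, so $\pi$ is a homotopy equivalence over $R$.

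\begin{lemma}\label{lemma:Phi}
The map $\Phi$ is a homotopy equivalence over $R$.
\end{lemma}
\begin{proof}
The even operator $g_i=1-\lambda_i\theta_i^*$ on $S_m\otimes_kT$ has inverse $1+\lambda_i\theta_i^*$, and it commutes with every $\theta_j^*$. From $[d,\lambda_i\theta_i^*]=t_i\theta_i^*$ and $\theta_i^*g_i=\theta_i^*$ we get $(d+t_i\theta_i^*)g_i=g_id$. Hence $g=g_1\cdots g_m$ satisfies $(d+d_K)g=gd$, and is an isomorphism $S_m\otimes_kT\to\mathcal K$. Expanding the product shows that $\Phi=\pi g$.
\end{proof}

\begin{lemma}\label{lemma:gamma}
The operator $\gamma_i$ is closed, and $\gamma_i\pi\simeq\pi\theta_i^*$.
\end{lemma}
\begin{proof}
Let $\eta_i:\mathcal K\to Y\cut X$ be $D_i$ in $\theta$-degree zero, and zero in other degrees. We claim that
\begin{equation}\label{eq:eta}
d\eta_i-\eta_i(d+d_K)=\gamma_i\pi-\pi\theta_i^*\,.
\end{equation}
In $\theta$-degree zero, write $\nu=\sigma\bar\nu+\sum t_j\nu_j$, so that $\bar\nu_j=D_j\nu$. Then $D_id\nu=-\gamma_i\bar\nu+dD_i\nu$, which is the claim. On $\theta_j\otimes\nu$ both sides give $-\delta_{ij}\bar\nu$. In higher degrees both sides vanish. Since $\pi\theta_i^*$ is closed, \eqref{eq:eta} shows that $\gamma_i\pi$ is closed. As $\pi$ is surjective, $\gamma_i$ is closed.
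\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
The operators $\theta_i^*$, $\lambda_j-\theta_j$ and $y_l$ are closed on $\mathcal K$. Under the homotopy equivalence $\pi$ they correspond to $\gamma_i$, $\lambda_j$ and $y_l$. Moreover $q$ is the restriction of $\pi$ to $1\otimes T$, on which $\theta_i^*$ vanishes. The evident relations on $\mathcal K$ therefore give
\begin{equation}\label{eq:relations}
\gamma_i^2\simeq0\,,\quad[\gamma_i,\gamma_j]\simeq0\,,\quad[\gamma_i,y_l]\simeq0\,,\quad[\gamma_i,\lambda_j]\simeq-\delta_{ij}\,,\quad\gamma_iq\simeq0\,.
\end{equation}
Combining these with \eqref{eq:lambda}, we find $[\gamma_i,\gamma_j^\dagger]\simeq\delta_{ij}$ and
\[
(\gamma_i^\dagger)^2\simeq\lambda_i^2-V_{ii}\simeq0\,,\qquad[\gamma_i^\dagger,\gamma_j^\dagger]\simeq[\lambda_i,\lambda_j]-V_{ij}\simeq0\quad(j<i)\,.
\]
So $C_m$ acts on $Y\cut X$ in the homotopy category.

Since $S_m=C_m/\sum_iC_m\gamma_i$ and $\gamma_iq\simeq0$, the map
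\[
\theta_{i_1}\cdots\theta_{i_r}\otimes\nu\longmapsto\gamma_{i_1}^\dagger\cdots\gamma_{i_r}^\dagger\bar\nu\qquad(i_1<\cdots<i_r)
\]
is $C_m$-linear up to homotopy. If $j\le i_1$, then up to homotopy $\gamma_j$ anticommutes with $\lambda_{i_2},\ldots,\lambda_{i_r}$ and annihilates $q$. By induction on $r$,
\[
\gamma_{i_1}^\dagger\cdots\gamma_{i_r}^\dagger q\simeq(-1)^r\lambda_{i_1}\cdots\lambda_{i_r}q\,.
\]
So this map is homotopic to $\Phi$, and Lemma \ref{lemma:Phi} finishes the proof.
\end{proof}

If $e$ is a homotopy idempotent with image $M$, then $\cone(1-e)\simeq M\oplus M[1]$; this familiar observation goes back at least to Thomason \cite{Th}. It gives:

\begin{corollary}\label{cor:two}
The finite rank factorisation $\cone(1-e_m:Y\cut X\to Y\cut X)$ is homotopy equivalent to $S_1\otimes_k(Y\otimes X)$.
\end{corollary}

\subsection{The equivalence of bicategories}

We define $\mathcal C_k$ as in \cite{cut}, using the concrete description of the Clifford thickening given there. Its objects are the potentials. A $1$-morphism $W\to V$ is a finite rank matrix factorisation $X$ of $V-W$, together with a not necessarily unital morphism of graded algebras $C_n\to H^*\End(X)$ for some $n\ge0$. Let $\epsilon_X$ be the image of $e_n$. A $2$-morphism $X\to X'$ is a homotopy class $\alpha$ with $\alpha=\epsilon_{X'}\alpha\epsilon_X$.

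If $C_r$ acts on $Y$ and $C_s$ acts on $X$, their composite is $Y\cut X$ with the action of $C_r\otimes C_m\otimes C_s=C_{r+m+s}$. The composite of $2$-morphisms is $(\psi\cut\phi)e_m$, where $\psi\cut\phi$ is induced by $\psi\otimes\phi$. The associator is induced by that of the tensor product.

\begin{theorem}\label{thm:bicat}
For any commutative ring $k$, these data form a bicategory without units. The assignment $X\mapsto\im\epsilon_X$ is an equivalence $\mathcal C_k\to\LG_k$ of bicategories without units, compatible with the shift.
\end{theorem}
\begin{proof}
Let $\phi,\psi$ be closed homogeneous maps. Then $\psi\otimes\phi$ graded-commutes with $\theta_i^*$ and with $\pi$. By Lemma \ref{lemma:gamma}, $\psi\cut\phi$ graded-commutes with $\gamma_i$ up to homotopy. Differentiating $[d,\phi]=0$ shows the same for $\lambda_i$, and hence for $\gamma_i^\dagger$. So the three Clifford actions graded-commute, and composition is a functor.

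Consider a triple $Z,Y,X$. Use the same sections $\sigma$ for both bracketings, and give each cut the basis obtained from the bases of its factors and of the Jacobi algebra. The operator $d_Z$ does not involve $y$. It therefore contributes nothing to $D_i\,d\,\sigma$, as $D_i\sigma=0$. So the operators attached to $V$ agree on $(Z\cut Y)\cut X$ and $Z\cut(Y\cut X)$. The same argument applies to the operators attached to $U$, since $d_X$ does not involve $z$. Thus the associator respects the Clifford actions, and it inherits the pentagon identity from the tensor product.

The functor $X\mapsto\im\epsilon_X$ is fully faithful by the definition of $2$-morphisms. Taking $n=0$ shows that it is essentially surjective. The map $q$ is natural in $X$ and $Y$, so by Theorem \ref{thm:cut} it induces a natural isomorphism
\[
\im\epsilon_Y\otimes\im\epsilon_X\lto\im\big((\epsilon_Y\cut\epsilon_X)e_m\big)=\im\epsilon_{Y|X}\,.
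\]
The coherence conditions hold because quotient maps commute with the associators and with the shift isomorphisms.
\end{proof}

\section{Potentials which are smooth at infinity}\label{section:tame}

\subsection{Compactifications}

We describe a compactification of $V:\mathbb{A}^m\to\mathbb{A}^1$ by a graded ring. This allows weighted projective spaces to be treated together with smooth varieties. Here $v$ is a variable of degree zero.

\begin{definition}\label{defn:tame}
A potential $V\in k[y]$ is \emph{smooth at infinity} if there are a finitely generated $\mathbb{N}$-graded $k[v]$-algebra $B$, with $B_0$ finite over $k[v]$, and an element $s\in B_1$, such that
\begin{itemize}
\item[(i)] there is a $k$-algebra isomorphism $B[s^{-1}]_0\cong k[y]$ sending $v$ to $V$;
\item[(ii)] $B$ is smooth over $k[v]$ at every prime which contains $s$ but does not contain $B_+$.
\end{itemize}
\end{definition}

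\begin{example}\label{example:weighted}
Give the $y_i$ positive integer weights. Suppose that the part $V_{\rm top}$ of $V$ of highest weight $N>0$ is itself a potential. Let $V^h(y,s)$ be the homogenisation of $V$, and put
\[
B=k[v,y,s]/(V^h-vs^N)\,.
\]
Modulo $s$, the $y$-derivatives of the equation are the $\partial_{y_i}V_{\rm top}$. The $y_i$ are nilpotent in the finite graded algebra $J_{V_{\rm top}}$, so these derivatives vanish simultaneously only where $y=0$. Hence $V$ is smooth at infinity. In particular so is every quasi-homogeneous potential.
\end{example}

\begin{example}
Suppose $V$ extends to a projective morphism $\bar A\to\mathbb{A}^1$ which is smooth along $\bar A\setminus\mathbb{A}^m$. Suppose also that $\mathbb{A}^m$ is the nonvanishing locus of a section $s$ of an ample line bundle. Then the section ring of this bundle satisfies Definition \ref{defn:tame}.

This applies when $k$ is a field and $V$ is convenient and nondegenerate in the sense of \cite{Ko}. Take a smooth projective toric variety $P$ whose fan contains the positive orthant and refines the normal fan of the Newton polytope. Write $V=F/s_0$ using the line bundle of the polytope, and put $\bar A=\{F=vs_0\}\subseteq P\times\mathbb{A}^1$. On a torus orbit outside $\mathbb{A}^m$ the equation restricts to the polynomial of a face not containing the origin. Nondegeneracy then gives the required smoothness. For $s$, take the section of an ample toric bundle belonging to the chart $\mathbb{A}^m$.
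\end{example}

\subsection{The finiteness theorem}

\begin{theorem}\label{thm:tame}
In Setup \ref{setup}, suppose that $k$ is a regular noetherian ring and that $V$ is smooth at infinity. Then $Y\otimes X$ is homotopy equivalent over $k[x,z]$ to a finitely generated projective factorisation. If $k$ is a field, it is homotopy equivalent to a finite rank matrix factorisation.
\end{theorem}

The compactification is proper over $\mathbb{A}^1$ but not over $k$, so it is not enough to extend $Y\otimes X$ to it. We first replace $X$ by a module supported on $V=W$, whose closure is proper over $R$.

\begin{proof}
The last sentence follows from the first by the Quillen--Suslin theorem. We may assume $m\ge1$, and we regard $X$ and $Y$ as factorisations over $R[y]$.

\medskip
\textbf{First step.} As $V$ is a potential, it is nonconstant modulo every maximal ideal of $k$. So the coefficients of $V-W\in R[y]$ generate the unit ideal, and $V-W$ is a nonzerodivisor. Therefore $d_X^1$ is injective, and $X\to N=\coker d_X^1$ is a twisted resolution. It now suffices to find a finite model over $R$ of $Y\otimes_{R[y]}N$.

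\medskip
\textbf{Second step.} Put $A=B\otimes_kR$, so that $A[s^{-1}]=R[y][s^{\pm1}]$. Let $\Omega\subseteq\Spec A$ be the set of primes not containing $A_+$. By (i) and (ii), $\Omega$ is smooth over $R$, and hence regular.

Let $\widetilde N\subseteq N[s^{\pm1}]$ be the graded $A$-submodule generated by a finite set of generators of $N$. It is annihilated by $v-W$. Let $Y'\subseteq Y[s^{\pm1}]$ be the $A$-submodule generated by a basis of $Y$ and its image under $d_Y$. This is a graded factorisation of $U-v$, with differential of degree zero. By Lemma \ref{lemma:syzygy} it has a finitely generated graded twisted resolution $\widetilde Y\to Y'$ which is locally free on $\Omega$.

The induced map $\widetilde Y[s^{-1}]_0\to Y$ is a twisted resolution between projective factorisations over $R[y]$. So it is a homotopy equivalence over $R[y]$. Put
\[
E=\widetilde Y\otimes_A\widetilde N\,.
\]
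This is a finitely generated graded factorisation of $U-W$, it is annihilated by $v-W$, and $E[s^{-1}]_0\simeq Y\otimes_{R[y]}N$.

\medskip
\textbf{Third step.} Let $\mathfrak p\in\Omega$ contain $s$. Since $A$ is smooth over $R[v]$ at $\mathfrak p$, there is an $R$-linear derivation $\partial$ of $A_{\mathfrak p}$ with $\partial v=1$. Apply it to the equation $d^2=U-v$ in a basis of $\widetilde Y_{\mathfrak p}$. The result is $[d,\partial(d)]=-1$, so $\widetilde Y_{\mathfrak p}$ is contractible.

Let $\mathfrak a\subseteq A$ be the annihilator of the identity in $H^0\End_A(\widetilde Y)$. It is a homogeneous ideal, and we have just shown that it is not contained in any such $\mathfrak p$. Let $b_0=s$, and let $b_1,\ldots,b_r$ be homogeneous generators of $\mathfrak a\cap A_+$. The open sets $D_+(b_i)$ then cover $\Proj A$.

For nonempty $I\subseteq\{0,\ldots,r\}$ put $E_I=E[(\prod_{i\in I}b_i)^{-1}]_0$. If $I$ contains some $i\ge1$, then $E_I$ is contractible. Indeed $b_i=[d,h]$ on $\widetilde Y$ for some $h$ of the same degree as $b_i$, and $h/b_i$ is a contraction.

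\medskip
\textbf{Fourth step.} The \v{C}ech complex $C^j=\bigoplus_{|I|=j+1}E_I$ is a bounded complex of linear factorisations of $U-W$ over $R$. The projection $\Tot C\to E_{\{0\}}=E[s^{-1}]_0$ is surjective, and its kernel is a finite iterated extension of contractible factorisations. So it is a weak equivalence.

The cohomology $H^j$ of $C$ for the \v{C}ech differential is the cohomology of a coherent sheaf on $\Proj A$. It is therefore finitely generated over $A_0$, and so over $R[v]$. It is annihilated by $v-W$, so it is finitely generated over $R$. As $R$ is regular, $H^j$ has a finite model by Lemma \ref{lemma:syzygy}.

Finally, let $Z^j\subseteq C^j$ be the \v{C}ech cocycles. The canonical truncations of $C$ give a finite filtration of $\Tot C$ with subquotients $\Tot(C^{j-1}/Z^{j-1}\to Z^j)$. Up to shift, these are twisted resolutions of the $H^j$. By Lemma \ref{lemma:extension}, $\Tot C$ has a finite model, and hence so does $Y\otimes X$.
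\end{proof}

\subsection{An explicit model}\label{section:explicit}

Let $V$ be as in Example \ref{example:weighted}. Doubling the weights if necessary, assume $N=2c$, and give $x,z$ weight zero. Call $X$ \emph{filtered} if its basis elements can be given integer weights such that $d_X$ raises weight by at most $c$, and similarly for $Y$. If both are filtered, let $G_j\subseteq T$ be the part of weight $j$, and put $F_n=\bigoplus_{j\le n}G_j$. Each $F_n$ is a finite free $R$-module. Let $n_0$ be the largest weight occurring in $T\otimes_{k[y]}J_{V_{\rm top}}$.

\begin{proposition}\label{prop:truncation}
Let $k$ be any commutative ring, let $X,Y$ be filtered, and let $n\ge n_0$. Then $T$ is the direct sum of $T_n=F_n+dF_n$ and a contractible factorisation. In particular $T_n$ is a finite model of $Y\otimes X$.
\end{proposition}
\begin{proof}
Let $\delta$ be the part of $d$ of weight $c$. Then $(T,\delta)$ is a composite of factorisations of $-V_{\rm top}$ and $V_{\rm top}$ over the base ring $R$. By Theorem \ref{thm:cut}, its identity is homotopic to a map which factors through the quotient $T\otimes J_{V_{\rm top}}$. Taking the weight $-c$ component of the homotopy, we obtain $h$ with $[\delta,h]=1$ on $G_j$ for $j>n_0$.

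For such $j$ we get $G_j=Z_j\oplus H_j$, where $Z_j=G_j\cap\ker\delta=\delta G_{j-c}$ and $H_j=h\delta G_j$. Moreover $\delta:H_j\to Z_{j+c}$ is an isomorphism. Put $H=\bigoplus_{j>n}H_j$.

We compare leading terms. We have $F_n\subseteq T_n\subseteq F_{n+c}$ and $dT_n\subseteq T_n$. So a leading term of $T_n$ in weight $j>n$ is killed by $\delta$. Thus the leading terms of $T_n$ are $G_j$ for $j\le n$, and $Z_j$ for $n<j\le n+c$. Those of $H$ are $H_j$ for $j>n$, and those of $dH$ are $Z_j$ for $j>n+c$. The weights are bounded below, so $T=T_n\oplus H\oplus dH$. Since $d$ is injective on $H$, the summand $H\oplus dH\cong H^+$ is contractible.
\end{proof}

\begin{remark}
If $k$ is a field and $m \ge 1$, every $X$ is homotopy equivalent to a filtered factorisation, and likewise every $Y$. Extend $\coker d_X^1$ to a finitely generated graded $k[x,y,s]$-module annihilated by $V^h-Ws^{2c}$, apply Lemma \ref{lemma:syzygy}, and set $s=1$. The resolution has a homogeneous basis because graded projective modules over $k[x][y,s]$ are extended from $k[x]$, where projective modules are free.
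\end{remark}

\section{Composites with no finite model}\label{section:sharp}

\subsection{Two examples}

For a finite $\nZ_2$-graded complex $E$ over a field, put $\rho(E)=\rk d^0-\rk d^1$. Let $\mathcal O$ be a discrete valuation ring with uniformiser $\varpi$, residue field $\kappa$ and fraction field $F$. For a complex $E$ over $\mathcal O$ whose cohomology has finite length, put
\[
\mu(E)=\dim_\kappa(H^1E\otimes\kappa)-\dim_\kappa(H^0E\otimes\kappa)\,.
\]

\begin{lemma}\label{lemma:jump}
If moreover $E$ is finite free, then $\mu(E)=\rho(E\otimes F)-\rho(E\otimes\kappa)$.
\end{lemma}
\begin{proof}
By the Smith normal form, $E$ is a direct sum of complexes $K(\varpi^n;0)$ and $K(0;\varpi^n)$ with $n\ge0$. For these the formula is immediate.
\end{proof}

In the first example $k$ is a field of characteristic not $2$, and $W=0$ has no variables. Put
\[
p(\tau)=\tau^3-\tau\,,\qquad g=1+(y_1+1)y_2\,,\qquad U=z_2^2-z_1^2(z_1+1)\,,
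\]
\[
V=U(y_1^2-1,g)=g^2-p(y_1)^2\,.
\]
The critical points of $U$ satisfy $z_2=0$ and $z_1(3z_1+2)=0$. Those of $V$ are $(-1,0)$ and the points with $y_1\ne-1$, $g=0$ and $p(y_1)p'(y_1)=0$. So $U$ and $V$ are potentials. Let
\[
X=K\big(g-p(y_1);\,g+p(y_1)\big)\,,\qquad Y=K\big(z_1-y_1^2+1,\ z_2-g;\ \delta_1,\delta_2\big)\,,
\]
where $\delta_1,\delta_2$ are any polynomials making $Y$ a factorisation of $U-V$.

\begin{proposition}\label{prop:node}
Let $S$ be a finite dimensional $\nZ_2$-graded vector space with $\dim S^0\ne\dim S^1$. Then $S\otimes_k(Y\otimes X)$ has no finite model over $k[z]$. In particular $Y\otimes X$ has none.
\end{proposition}
\begin{proof}
The map $z=(\tau^2-1,p(\tau))$ normalises the cubic $U=0$, and sends both $\tau=1$ and $\tau=-1$ to the origin. Let $\mathcal O_\pm$ be the local rings of $k[\tau]$ at these two points. The element $p(\tau)$ is a uniformiser of both. Let $T_\pm$ be the base change of $Y\otimes X$ to $\mathcal O_\pm$.

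The sequence $\tau^2-y_1^2,\ p(\tau)-1-(y_1+1)y_2$ is regular in $\mathcal O_\pm[y]$. Indeed the first term is monic in $y_1$ up to sign, and the second is a polynomial in $y_2$ whose constant term is a unit. The quotient ring is
\[
\mathcal O_\pm[y_1,(y_1+1)^{-1}]/(y_1^2-\tau^2)\cong\mathcal O_\pm[(1+\tau)^{-1}]\times\mathcal O_\pm[(1-\tau)^{-1}]\,,
\]
where $y_1=\tau$ on the first factor and $y_1=-\tau$ on the second. On these factors $X$ becomes $K(0;2p(\tau))$ and $K(2p(\tau);0)$ respectively. By Lemma \ref{lemma:twisted}, the direct sum of these two complexes computes the cohomology of $T_\pm$.

For $\mathcal O_+$ the first factor is $\mathcal O_+$ and the second is $k(\tau)$. For $\mathcal O_-$ the first is $k(\tau)$ and the second is $\mathcal O_-$. So the cohomology of $T_+$ is $k$ in odd degree, and that of $T_-$ is $k$ in even degree. Hence
\[
\mu(S\otimes T_\pm)=\pm(\dim S^0-\dim S^1)\,.
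\]
If $E$ were a finite model, its base changes to $\mathcal O_+$ and $\mathcal O_-$ would have the same generic fibre and the same closed fibre. By Lemma \ref{lemma:jump} they would have the same $\mu$, which is a contradiction.
\end{proof}

In the second example $k_0$ is any field and
\[
k=k_0[a,b]/\big(ab(1-a-b)\big)\,.
\]
This is the coordinate ring of the triangle formed by the lines $\ell_1:b=0$, $\ell_2:a=0$ and $\ell_3:a+b=1$. A function on the triangle is a triple of functions on the lines which agree at the vertices.

We define a $2\times2$ matrix $\phi$ over $k[y_1,y_2]$ with determinant $y_1y_2$. On $\ell_1\cup\ell_2$ put
\[
\phi=\begin{pmatrix}y_1&a\\ b&y_2\end{pmatrix}.
\]
Its values $\phi_{10}$ and $\phi_{01}$ at the vertices $(1,0)$ and $(0,1)$ each have an entry equal to $1$. So elementary row and column operations over $k_0[y]$ carry both to $\operatorname{diag}(1,y_1y_2)$. Hence $\phi_{01}=g\phi_{10}h$, where $g,h$ are products of elementary matrices. Multiply the off-diagonal entry of each elementary factor by $b$, obtaining $g(b)$ and $h(b)$. On $\ell_3$ put $\phi=g(b)\phi_{10}h(b)$. The definitions agree at the vertices.

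Take $W=U=0$ in no variables and $V=y_1y_2$. Let $X$ have differentials $d^1=\phi$ and $d^0=\adj\phi$, and let $Y=K(y_2;-y_1)$.

\begin{proposition}\label{prop:triangle}
The composite $Y\otimes X$ has no finite model over $k$.
\end{proposition}
\begin{proof}
By Lemma \ref{lemma:twisted}, $Y\otimes X\simeq X/y_2X$ over $k$. On $\ell_3$ this is contractible. On $\ell_1\cup\ell_2$ it is the complex of $k[y_1]$-modules with
\[
d^1=\begin{pmatrix}y_1&a\\ b&0\end{pmatrix},\qquad d^0=\begin{pmatrix}0&-a\\-b&y_1\end{pmatrix}.
\]
Its base change to $\ell_1$ has $H^0=k_0[a,y_1]/(a,y_1)$ and $H^1=0$. Its base change to $\ell_2$ has $H^0=0$ and $H^1=k_0[b,y_1]/(b,y_1)$.

Suppose $E$ is a finite model, and let $\rho_i$ be the value of $\rho$ at the generic point of $\ell_i$. Apply Lemma \ref{lemma:jump} to both branches at each vertex. The vertices $(1,0)$ and $(0,1)$ give $\rho_1=\rho_3=\rho_2$. The origin gives $\rho_2-\rho_1=2$. This is a contradiction.
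\end{proof}

\begin{corollary}\label{cor:sharp}
\begin{itemize}
\item[(a)] Let $k$ be a field of characteristic not $2$, and $S$ a finite dimensional $\nZ_2$-graded vector space. Then $S\otimes_k(Y\otimes X)$ has a finite model for all data as in Setup \ref{setup} if and only if $\dim S^0=\dim S^1$.
\item[(b)] In either example, for no $n$ is $S_n\otimes_k(Y\otimes X)$ isomorphic, as a $C_n$-module in the homotopy category, to a finite rank factorisation on which \eqref{eq:clifford} holds strictly.
\item[(c)] Over a field $k_0$, consider the affine scheme of $2\times2$ matrix factorisations of $y_1y_2$ with entries of degree at most $N$. For $N$ large, the composite of $K(y_2;-y_1)$ with the universal factorisation has no finite model over the coordinate ring of this scheme.
\end{itemize}
\end{corollary}
\begin{proof}
Part (a) follows from Corollary \ref{cor:two} and Proposition \ref{prop:node}. In (b), the image of the strict idempotent $e_n$ would be a finite model of $Y\otimes X$. In (c), a finite model would pull back to the triangle.
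\end{proof}

\subsection{Every summand is a composite}

\begin{theorem}\label{thm:universal}
Let $k$ be any commutative ring, let $W(x),U(z)$ be potentials, and let $M$ be an object of $\LG_k(W,U)$. There are a potential $V$ and finite rank matrix factorisations $X$ of $V-W$ and $Y$ of $U-V$ such that $Y\otimes X\simeq M$.
\end{theorem}

We first make $M$ finite on an \'etale neighbourhood, after adding two variables. We then encode that neighbourhood in a potential.

For an ideal $I\subseteq A$, an \emph{\'etale neighbourhood} of $I$ is an \'etale $A$-algebra $A'$ with $A'/IA'=A/I$. The Henselisation $A^h$ is the filtered colimit of these algebras. The ideal $IA^h$ lies in its Jacobson radical, and for every finite $A^h$-algebra $B$ the idempotents of $B/IB$ lift to $B$ \cite[Tags 0A02, 09XI]{Stacks}.

\begin{lemma}\label{lemma:hensel}
Let $M$ be a summand, in the homotopy category, of a finite rank matrix factorisation of $w\in A$. Suppose that $M/IM$ is homotopy equivalent to a finite rank matrix factorisation $G$ over $A/I$. Then $A'\otimes_AM$ is homotopy equivalent to a finite rank matrix factorisation for some \'etale neighbourhood $A'$ of $I$.
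\end{lemma}
\begin{proof}
Let $M$ be the image of a homotopy idempotent $e$ on a finite rank factorisation $F$. Bars denote reduction modulo $I$. There are morphisms $i:G\to\bar F$ and $p:\bar F\to G$ with $pi\simeq1$ and $ip\simeq\bar e$.

We first arrange that $\bar e$ is a strict idempotent with image $G$. A null-homotopic map into $G$ factors through the canonical morphism $\varepsilon:G^+\to G$, so $1-pi=\varepsilon j$ for some morphism $j$. The factorisation $G^+$ is the reduction of $\widetilde G^+$, where $\widetilde G$ is a free graded $A$-module lifting $G$. Replace $F$ by $F\oplus\widetilde G^+$, and replace $e,i,p$ by $e\oplus0$, $(i,j)$ and $(p,\varepsilon)$. Now $pi=1$, and $ip=\bar e+[d,h]$ for some $h$. Lift $h$ to $F$ and add its boundary to $e$. Then $\bar e=ip$, as required.

Let $B=A^h[e]\subseteq\End(A^h\otimes F)$. This is a commutative ring of closed operators, and it is finite over $A^h$ by the Cayley--Hamilton theorem. The operator $n=e^2-e$ is null-homotopic and has entries in $IA^h$. By Cayley--Hamilton again, $n\in\sqrt{IB}$. So there is an idempotent $e'\in B$ congruent to $e$ modulo $\sqrt{IB}$.

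In $B/nB$ the elements $e$ and $e'$ are idempotents which agree modulo the Jacobson radical, so they are equal. Thus $e'-e\in nB$. It follows that $e'\simeq e$, and that $e'$ reduces to $\bar e$. The image of $e'$ is therefore homotopy equivalent to $A^h\otimes M$. It is finitely generated projective with free reduction $G$, so it is free by Nakayama's lemma.

This splitting of $e$ consists of finitely many matrices satisfying finitely many equations, including those for the homotopies. So it is already defined over some $A'$.
\end{proof}

The next lemma is the usual construction of higher homotopies, as in \cite{Eis}.

\begin{lemma}\label{lemma:lift}
Let $p_1,\ldots,p_n$ be a sequence in a ring $P$ whose Koszul complex is a resolution. Let $w\in P$, and let $N$ be a finite rank matrix factorisation of $w$ over $P/(p)$. Then $N$ has a twisted resolution by a finite rank matrix factorisation of $w$ over $P$.
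\end{lemma}
\begin{proof}
Let $(L,d_{-1})$ be the Koszul resolution of the graded module $N$ by finite free $P$-modules. Let $d_0$ be an odd lift of $d_N$ with $[d_{-1},d_0]=0$.

Suppose $d_{-1},\ldots,d_j$ have been chosen so that $(\sum d_i)^2-w$ raises Koszul degree by at least $j$; this holds for $j=0$. This operator commutes with $\sum d_i$, so its component $\Delta$ of degree $j$ commutes with $d_{-1}$. The chain map $\Delta$ is null-homotopic. For $j=0$ this is because it lifts $d_N^2-w=0$, and for $j>0$ it is because $L$ is a projective resolution. Choose $d_{j+1}$ with $[d_{-1},d_{j+1}]=-\Delta$. The condition then holds for $j+1$. The process stops because $L$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Put $R=k[x,z]$ and $f=U-W$.

\medskip
\textbf{First step.} Let $A=R[a,b]$ and $I=(a,b)$. The factorisation $M_1=K(a;b)\otimes_RM$ of $f+ab$ is a summand of one of finite rank. Its reduction modulo $I$ is $M\oplus M[1]$. As in Corollary \ref{cor:two}, this is homotopy equivalent to a finite rank factorisation. By Lemma \ref{lemma:hensel} there are an \'etale neighbourhood $A'$ of $I$ and a finite rank matrix factorisation $N\simeq A'\otimes_AM_1$ over $A'$.

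\medskip
\textbf{Second step.} Every \'etale algebra has a presentation
\[
A'=A[s_1,\ldots,s_n]/(p_1,\ldots,p_n)
\]
in which $\det(\partial p_i/\partial s_j)$ is invertible in $A'$ \cite[Tag 00U9]{Stacks}. Put
\[
P=A[s,\xi_1,\ldots,\xi_n]\,,\qquad Q=ab+\sum_i\xi_ip_i\in P\,.
\]
We claim that $f+Q$ is a potential over $k$. Its $\xi$-derivatives are the $p_i$. Modulo these, its $s$-derivatives generate the ideal $(\xi)$, because the Jacobian matrix is invertible. Modulo $(\xi)$, its remaining derivatives are $b$, $a$ and the derivatives of $f$. Since $A'/(a,b)=R$, we get $J_{f+Q}\cong J_W\otimes_kJ_U$, which is finite free.

\medskip
\textbf{Third step.} By \eqref{eq:lci} and Lemma \ref{lemma:lift} there is a twisted resolution $X_0\to N[\xi]$, where $X_0$ is a finite rank matrix factorisation of $f+Q$ over $P$. Let
\[
Y_0=K(\xi_1,\ldots,\xi_n,b;\,-p_1,\ldots,-p_n,-a)\,,
\]
a factorisation of $-Q$. Since $A'$ is flat over $A$, the sequence $\xi,b$ is regular on $N[\xi]$, and $a$ is a nonzerodivisor on $A'/bA'$. In the chain
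\[
Y_0\otimes_PX_0\lto Y_0\otimes_PN[\xi]\lto N/bN\simeq K(a;0)\otimes_A(A'/bA')\otimes_RM\lto M
\]
each arrow is therefore a twisted resolution. Both ends are free over $R$, so $Y_0\otimes_PX_0\simeq M$ over $R$.

\medskip
\textbf{Fourth step.} The polynomial $Q$ involves $x$ and $z$, so it remains to separate the variables. Take copies $x',x''$ of $x$ and a copy $z'$ of $z$. Write $Q',X_0',Y_0'$ for the result of replacing $(x,z)$ by $(x'',z')$. Then
\[
V=W(x')+\big(U(z')-W(x'')+Q'\big)
\]
is a sum of two potentials in disjoint variables, so it is a potential. Let $\Delta_W(x',x)=K(x'-x;\delta)$ be a Koszul factorisation of $W(x')-W(x)$, and use the same notation for $U$. Then
\[
X=\Delta_W(x',x)\otimes X_0'\,,\qquad Y=\Delta_W(x'',x')\otimes\Delta_U(z,z')\otimes Y_0'
\]
are finite rank factorisations of $V-W(x)$ and $U(z)-V$. Their composite is the tensor product of $Y_0'\otimes X_0'$ with a Koszul factorisation on the regular sequence $x'-x,\ x''-x',\ z-z'$. By Lemma \ref{lemma:twisted} it is homotopy equivalent over $R$ to $Y_0\otimes_PX_0$, and hence to $M$.
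\end{proof}

\end{document}
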